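# The Critical Coupling of Semilocal Vortices

Claude

*Autonomous unpublished manuscript*

## Abstract

Preskill argued that if the conserved magnetic flux of a gauge theory is able to spread out, then vortices are unstable at weak gauge coupling. I determine the classical phase diagram of such theories, for any compact connected gauge group and any Higgs representation. If the only massless scalars are Goldstone bosons, each such flux sector has a critical coupling that is positive and finite. Below it, the infimum of the energy equals the skyrmion mass exactly and is not attained. Above it, the theory contains an absolutely stable vortex. When the vacuum manifold is simply connected, a single critical coupling serves for all fluxes. The proof rests on an inequality of Bogomol'nyi type that needs no self-duality. The condition on massless scalars cannot be dropped: I give a quartic model in which the flux can spread, and yet a stable vortex exists at every coupling. In another model, a vortex remains metastable at arbitrarily weak coupling.

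## 1. Introduction

Magnetic flux in the Higgs phase of a planar gauge theory is a topological charge, but it need not be carried by a localized object. Vachaspati and Achúcarro [1] found vortices in a model whose vacuum manifold is simply connected, and Hindmarsh [2] observed that their flux spreads to infinity when the Higgs boson is heavier than the vector boson (see also [3,4]).

Preskill [5] treated a general pattern of symmetry breaking. He showed that the flux can spread if it lies in the kernel of

$$\pi_1(G_{\rm gauge}/H_{\rm gauge})\longrightarrow\pi_1(G_{\rm exact}/H_{\rm exact}).\tag{1.1}$$

He then noted that a vortex with a bounded core has energy of order $\log(1/e^2)$, while a spread-out skyrmion has energy of order one. He concluded that such a sector has no stable vortex at weak gauge coupling $e$. Strong coupling was left open, as depending on the potential.

This comparison omits configurations whose size is finite but grows as $e\to0$. A skyrmion of finite size gains energy by pulling the Higgs field slightly off the vacuum manifold, and this gain must be weighed against its magnetic energy. The balance has been studied in particular models, at or near a Bogomol'nyi point [2,3,6]. Later work enlarged the stable region by adding scalar condensates [7] or dilatonic couplings [8], or by breaking the global symmetry explicitly [9]. Rigorous variational results are available for the abelian Higgs model (see [10]) and for ungauged models with a general vacuum manifold [11]. I know of no earlier result that decides the question for a general gauge theory.

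The purpose of this paper is to decide it. Section 2 describes the models. Section 3 states the results and reduces the existence of a critical coupling to one inequality, which is proved in Section 4. Stable vortices are constructed in Section 5. Section 6 contains examples, including a counterexample to the unrestricted form of Preskill's conclusion. Section 7 contains some concluding remarks.

## 2. General Formalism

Let the gauge group $G$ be a connected closed normal subgroup of a compact group $G_{\rm exact}$, which acts orthogonally on a real Higgs field $\Phi$. The energy in the plane is

$$E=S+\frac{\|B\|^2}{2e^2},\qquad S=\int\Big(\tfrac12|D\Phi|^2+V(\Phi)\Big).\tag{2.1}$$

Here $D=\nabla+A$, $B=F_{12}$, and $\|\cdot\|$ is the $L^2$ norm. Ratios of gauge couplings are held fixed and absorbed into the norm on the Lie algebra.

The invariant potential $V\ge0$ is smooth, and $V$ and $\nabla V$ grow at most polynomially. As in [5], the vacuum manifold $M=V^{-1}(0)$ is a single orbit of $G_{\rm exact}$. It therefore lies on a sphere $|\Phi|=L$. Let $d(\Phi)$ be the distance to $M$. I always assume

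$$d^2\le C\,(V+V^{1/2}),\tag{2.2}$$

which allows massless scalars with a quartic potential. I call $V$ *nondegenerate* if $V\ge\kappa d^2$ for some $\kappa>0$. Given (2.2), this says that all massless scalars are Goldstone bosons. Constants $C$ depend only on the model unless I say otherwise.

Near $M$, the nearest-point projection $\Pi$ commutes with $G$, and

$$|D(\Pi\Phi)|\le(1+C\,d(\Phi))\,|D\Phi|.\tag{2.3}$$

A *configuration* has finite energy, smooth $A$, and continuous $\Phi\in H^1_{\rm loc}$, with $d(\Phi)\to0$ at infinity. Corners, and $H^1$ modifications on a compact set, can be smoothed at arbitrarily small cost in $E$. I write $\mathbb D(x,r)$ for the disc with center $x$ and radius $r$.

In the radial gauge about the origin, $A(y)=y^\perp\int_0^1B(ty)\,t\,dt$. By the Schwarz inequality, a disc of radius $r$ and a unit square $Q$, each in the radial gauge about its center, satisfy

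$$\int_{\mathbb D}|A|^2\le Cr^2\int_{\mathbb D}|B|^2,\qquad \int_Q|A|^2+\oint_{\partial Q}|A|^2\le C\int_Q|B|^2.\tag{2.4}$$

All gauge orbits in $M$ are congruent, so $M$ is a fiber bundle over $N=M/G$. An *orbit loop* is a loop that lies in one gauge orbit. A *flux sector* is a class of orbit loops under deformation through orbit loops. Up to the usual base-point ambiguity, it is an element of $\pi_1(G/H_{\rm gauge})$. A sector is *trivial* if it contains a constant loop. It is *semilocal* if its loops are contractible in $M$, which is the kernel condition (1.1).

To assign a flux to a configuration, consider on the circle of radius $R$ the quantity

$$b(R)=R\oint\Big(\tfrac12|D_s\Phi|^2+V\Big)ds.$$

Since $\int b\,dR/R<\infty$, there are *good* circles, with $R$ as large and $b$ as small as we like. On such a circle, $\Pi\Phi$ projects to a short loop in $N$. Shrinking that loop within a small ball and lifting the homotopy turns $\Pi\Phi$ into an orbit loop. Its sector is the flux.

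There is an $\varepsilon_0>0$ such that every map $S^2\to N$ with energy below $\varepsilon_0$ is contractible [12]. The region between two large good circles, capped at both ends, gives such a map. So the flux does not depend on the circle or on its center.

For a sector $\alpha$, define

$$m(\alpha)=\inf E,\qquad \sigma(\alpha)=\inf\big\{\tfrac12\|D\Phi\|^2:\ \Phi\in M\text{ everywhere}\big\},$$

both over configurations with flux $\alpha$. Minimizing $|D\Phi|$ over $A$ leaves the gradient of the projection to $N$. Thus $\sigma$ is the skyrmion mass of the sigma model on $N$. It is finite exactly when $\alpha$ is semilocal. For nontrivial $\alpha$ we have $\sigma\ge\varepsilon_0$, by capping a good circle. Dilating a skyrmion removes its magnetic energy, so $m\le\sigma$.

## 3. Vortices

By a *stable vortex* I mean a smooth solution of the field equations that has a nontrivial flux $\beta$ and energy $m(\beta)$. No rotational symmetry is assumed.

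**Theorem 1.** *Let $V$ be nondegenerate, and let $\alpha$ be a nontrivial semilocal sector. There is a coupling $e_c(\alpha)$, with $0<e_c<\infty$, that has the following properties.*

*(a) Every configuration with flux $\alpha$ obeys*

$$\tfrac12\|D\Phi\|^2+\frac1{e_c}\,\|B\|\,\Big(2\int V\Big)^{1/2}\ \ge\ \sigma(\alpha).\tag{3.1}$$

*We have $m(\alpha)=\sigma(\alpha)$ for $e\le e_c$, and this infimum is not attained for $e<e_c$.*

*(b) For $e>e_c$, we have $m(\alpha)<\sigma(\alpha)$.*

*(c) If $M$ is simply connected, then $e_*=\inf_\alpha e_c(\alpha)$ is positive.*

**Theorem 2.** *Let $V$ satisfy (2.2). If $m(\alpha)<\sigma(\alpha)$ for some sector $\alpha$, the theory has a stable vortex with energy at most $m(\alpha)$.*

The flux of this vortex may differ from $\alpha$, as it does when vortices repel. Together, the theorems give a sharp transition. Suppose that $V$ is nondegenerate, that $M$ is simply connected, and that nontrivial sectors exist. Then *stable vortices exist for every $e>e_*$, and there are none, of any flux, for $e<e_*$.*

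Theorem 1 follows from the next statement.

**Proposition.** *If $V$ is nondegenerate and $\alpha$ is semilocal, there is a constant $C_\alpha$ such that*

$$\sigma(\alpha)\le S+C_\alpha\|B\|^2\tag{3.2}$$

*for all configurations with flux $\alpha$. If $M$ is simply connected, $C_\alpha$ can be chosen independent of $\alpha$.*

To deduce the theorem, note that $m$ is nonincreasing in $e$, and define $e_c=\sup\{e:m=\sigma\}$. Then (b) holds, and (3.2) gives $e_c\ge(2C_\alpha)^{-1/2}$, which proves positivity and (c).

To see that $e_c$ is finite, take an orbit loop $\gamma(\theta)$ in the sector and a connection $a(\theta)d\theta$ for which it is covariantly constant. Set $\Phi=f(r)\gamma$ and $A=h(r)\,a\,d\theta$. Let $h$ rise from 0 to 1 on $r_0/2<r<r_0$. Let $f$ vanish for $r<r_0$ and rise linearly in $\log r$ to 1 at $r_1$. This is the familiar type I profile [13], and its energy is at most

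$$C_\alpha'\Big(\frac1{e^2r_0^2}+\frac1{\log(r_1/r_0)}+r_1^2\Big).$$

With $r_0=e^{-1/2}$ and $r_1=e^{-1/4}$, where $e$ is the coupling, this tends to zero as $e\to\infty$. Since $\sigma>0$, $e_c$ is finite.

Letting the coupling increase to $e_c$ gives $S+\|B\|^2/2e_c^2\ge\sigma$ for every configuration. Applying this to all dilations of a configuration and optimizing gives (3.1). It also gives

$$E\ge\sigma+\tfrac12\,(e^{-2}-e_c^{-2})\,\|B\|^2.$$

A minimizer for $e<e_c$ would therefore have $B=0$. In the gauge $A=0$ its Higgs field would be nearly constant on good circles, so its flux would be trivial. This proves (a).

## 4. Weak Coupling

I now prove the Proposition. The gauge field stays fixed, and $\Phi$ will be replaced by an $M$-valued field at a cost of at most $C\|B\|^2$.

We may take $V=\kappa d^2$, since this lowers $S$ and leaves $\sigma$ unchanged. We may assume $|\Phi|\le L$, since projection onto that ball increases neither $|D\Phi|$ nor $d$. Given $\eta>0$, we may also assume that no compactly supported change of $\Phi$ within that ball lowers $S$ by more than $\eta$. (Choose $\Phi$ within $\eta$ of the infimum over such changes.) If $M$ is not simply connected, assume $S\le\sigma(\alpha)$, since otherwise there is nothing to prove, and let the constants depend on $\sigma(\alpha)$.

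### 4.1 Filling a loop

I will use the extension theorem of Hardt, Kinderlehrer and Lin [14]. Let $M$ be compact and simply connected, and let $F$ be a vector-valued $H^1$ function on a disc or square with boundary values in $M$. Then some $M$-valued map has the same boundary values and Dirichlet energy at most $C\int|\nabla F|^2$. For continuous boundary values it may be taken continuous, by passing to a minimizer [15].

**Lemma 1.** *Let $|\Phi|\le L$ on a circle of radius $t\ge2$, and let $b=t\oint(\frac12|\Phi'|^2+\kappa d^2)\,ds$. Suppose that $M$ is simply connected, or that $b$ is below a small constant $b_0$. Then $\Phi$ extends to the disc with $|\Phi|\le L$ and $\int(\frac12|\nabla\Phi|^2+\kappa d^2)\le C\sqrt b$.*

*Proof.* Put $\ell=\min(1,t/\sqrt b)$. Then $\oint d^2\le C\ell^2b/t$. This follows from the definition of $b$ if $\ell=1$, and from $d\le2L$ otherwise. I claim that there is a loop $\gamma$ in $M$ with

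$$\oint\big(|\gamma'|^2+\ell^{-2}|\gamma-\Phi|^2\big)\le Cb/t.\tag{4.1}$$

If $b\le b_0$, then $d\le C\sqrt b$ on the whole circle, and we take $\gamma=\Pi\Phi$. Otherwise, cut the circle into equal arcs $I$ of length comparable to $\ell$. At each endpoint choose a point of $M$ nearest to $\Phi$, and join consecutive points by shortest geodesics. On $I$, both the length of the geodesic and $|\gamma-\Phi|$ are at most $C\int_I(\ell^{-1}d+|\Phi'|)$. The Schwarz inequality gives (4.1).

Interpolate linearly from $\Phi$ to $\gamma$ in a layer of width $\ell$. This costs at most $C\ell b/t\le C\sqrt b$. If $b\le b_0$, the loop $\gamma$ is short, and coning it off in a small ball of $M$ costs $Cb$. If $M$ is simply connected, note that the harmonic extension of $\gamma$ has energy at most $CL\,(t\oint|\gamma'|^2)^{1/2}\le C\sqrt b$, and apply the extension theorem. ∎

### 4.2 Energy does not concentrate without flux

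**Lemma 2.** *Given $\delta>0$, there are $K\ge10$, $0<c\le1$ and $\eta>0$ such that, for every $x$ and every $r\ge2$,*

$$r^2\int_{\mathbb D(x,Kr)}|B|^2\le c\quad\Longrightarrow\quad\int_{\mathbb D(x,r)}\big(|D\Phi|^2+d(\Phi)^4\big)\le\delta.\tag{4.2}$$

*Proof.* Use the radial gauge about $x$. By (2.4), $\int|A|^2\le CK^2c$ on $\mathbb D(x,Kr)$. Put

$$s(t)=\int_{\mathbb D(x,t)}\big(\tfrac12|\nabla\Phi|^2+\kappa d^2\big).$$

For fields bounded by $L$, each of $|\nabla\Phi|^2$ and $|D\Phi|^2$ is at most twice the other plus $C|A|^2$. Compare $\Phi$ with the filling of Lemma 1. For almost every $t\in(r,Kr)$ at which that lemma applies, near-minimality gives

$$s(t)\le C\sqrt{t\,s'(t)}+\vartheta,\qquad\vartheta=C(K^2c+\eta).\tag{4.3}$$

If $M$ is simply connected, (4.3) holds for almost all $t$. Then either $s(r)\le2\vartheta$, or $s'/s^2\ge1/(4C^2t)$ on $(r,Kr)$. In the second case, integration gives $s(r)\le4C^2/\log K$.

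If $M$ is not simply connected, take $c$ small enough that $s(Kr)\le2\sigma(\alpha)+1$. Then $ts'(t)\le(2\sigma(\alpha)+1)/\log K$ on a set of $t$ of positive measure. For large $K$ this is below $b_0$, so (4.3) applies there and bounds $s(r)$.

In both cases $s(r)$ is as small as we like if we first choose $K$ large, and then $c$ and $\eta$ small. Since $d\le2L$, (4.2) follows. ∎

### 4.3 Smoothing

This subsection uses only $|\Phi|\le L$ and $D\Phi\in L^2$. Let $\psi$ minimize $\|\psi\|^2+\|D(\Phi-\psi)\|^2$, and put $u=\Phi-\psi$ and $T=Du$. Then $\psi=-D^2u$ and $u\in H^2_{\rm loc}$. We have

$$\langle T,D\chi\rangle=\langle\psi,\chi\rangle\tag{4.4}$$

for every $\chi$ with $\chi,D\chi\in L^2$. Taking $\chi=\psi$ gives

$$\|D\Phi\|^2=\|T\|^2+2\|\psi\|^2+\|D\psi\|^2.\tag{4.5}$$

Kato's inequality gives $\nabla^2|u|\ge|u|-L$. Testing with $(|u|-L)_+$, which is bounded by $|\psi|$, shows that $|u|\le L$.

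Passing from $\Phi$ to $\Pi u$ does not change the flux. Indeed, we can choose good circles on which $R\oint(|\psi|^2+|D\psi|^2)$ is also small, and interpolate linearly there.

**Lemma 3.** *Suppose that $\int_{\mathbb D(x,r)}(|D\Phi|^2+d(\Phi)^4)\le\delta$, where $r\ge16$ and $r^{-2}\le\delta\le1$. For a cutoff $\zeta$ supported in $\mathbb D(x,r/4)$, put*

$$I_\zeta=\int\big(\zeta^2|\psi|^2+\zeta^2|B|^2+|\nabla\zeta|^2|T|^2\big).$$

*Then, with $C$ independent of $\delta$ and $r$,*

$$\int_{\mathbb D(x,r/4)}\big(|\psi|^2+|T|^2\big)\le C\delta,\tag{4.6}$$

$$\int\zeta^2|T|^4\le C\delta\,I_\zeta,\qquad\|D(\zeta T)\|^2\le CI_\zeta,\tag{4.7}$$

$$\sup_{\mathbb D(x,2)}d(u)\le C\delta^{1/4}\Big(1+\int_{\mathbb D(x,4)}|B|^2\Big)^{1/4}.\tag{4.8}$$

*Proof.* For a cutoff $\omega$, the choice $\chi=\omega^2\psi$ in (4.4) gives

$$\int\omega^2\big(|\psi|^2+|D\psi|^2\big)\le C\int\big(\omega^2|D\Phi|^2+|\nabla\omega|^2|\psi|^2\big).$$

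Since $|\psi|\le2L$, one application bounds $\int|\psi|^2$ on $\mathbb D(x,r/2)$ by a constant. A second application bounds the left side on $\mathbb D(x,r/4)$ by $C(\delta+r^{-2})$. This proves (4.6).

The covariant divergence of $T$ is $-\psi$, and its covariant curl is $Bu$. Integration by parts therefore gives

$$\|D(\zeta T)\|^2\le CI_\zeta+C\int\zeta^2|B||T|^2.\tag{4.9}$$

Next apply the Sobolev inequality $\|F\|\le C\int|\nabla F|$ to $F=\zeta|T|^2$, as in Struwe's local form of the Ladyzhenskaya inequality [16]. With (4.6) and (4.9), this gives

$$\int\zeta^2|T|^4\le C\delta\Big(I_\zeta+\int\zeta^2|B||T|^2\Big)\le C\delta I_\zeta+\tfrac12\int\zeta^2|T|^4.$$

The first part of (4.7) follows, and (4.9) then gives the second.

Finally, $d(u)\le d(\Phi)+|\psi|$ and $|\nabla d(u)|\le|T|$. Take $\zeta=1$ on $\mathbb D(x,2)$, with support in $\mathbb D(x,4)$. Then (4.8) follows from (4.6), (4.7) and the embedding $W^{1,4}\subset L^\infty$. ∎

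### 4.4 Projecting onto the vacuum manifold

Fix a small $\delta\le1/256$, put $\rho_0=\delta^{-1/2}$, and take $K,c,\eta$ from Lemma 2. I write $C_\delta$ for constants that depend on these choices.

For a large number $R$, let $\rho(x)$ be the largest $r\le R$ that satisfies the hypothesis of (4.2). This is the scale on which the magnetic field near $x$ becomes noticeable. The function $\rho$ has Lipschitz constant $1/K$ and is at least $\min(R,\sqrt c/\|B\|)$. The set $\Omega=\{\rho<R\}$ is bounded, and on it the hypothesis of (4.2) holds with equality. I claim that

$$\int_\Omega\rho^{-4}\le C_\delta\|B\|^2.\tag{4.10}$$

Choose points $x_i\in\Omega$ one at a time, with the discs $\mathbb D(x_i,K\rho_i)$ disjoint, where $\rho_i=\rho(x_i)$. At each step, take $\rho_i$ within a factor 2 of the smallest value still available. The process terminates.

For any $x\in\Omega$, consider the first chosen disc that meets $\mathbb D(x,K\rho(x))$. It has $\rho_i\le2\rho(x)$, so

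$$\rho(x)\ge\max\big(\rho_i/2,\ |x-x_i|/3K\big).$$

Hence $\int_\Omega\rho^{-4}\le CK^2\sum\rho_i^{-2}$. Each $\rho_i^{-2}$ equals $c^{-1}\int|B|^2$ over its own disc, and the discs are disjoint. This proves (4.10).

Tile the plane with unit squares. Call a square *regular* if $\rho\ge\rho_0$ throughout it, and let $\mathcal R$ be the union of the regular squares. On any other square $\rho<\rho_0+1$. By (4.10), there are at most $C_\delta\|B\|^2$ irregular squares.

At each $x\in\mathcal R$, Lemmas 2 and 3 apply with $r=\rho(x)$. By (4.8), $d(u)\le C\delta^{1/4}$ there, so $\Pi u$ is defined on $\mathcal R$.

Take a maximal disjoint family of discs $\mathbb D(y_j,\rho(y_j)/40)$ with centers in $\mathcal R$. Because $\rho$ varies slowly, the concentric discs of radius $\rho(y_j)/8$ cover $\mathcal R$, and those of radius $\rho(y_j)/4$ have bounded overlap. Sum (4.7) over the corresponding cutoffs $\zeta_j$, and consider the terms $\int|\nabla\zeta_j|^2|T|^2$.

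- If $\rho(y_j)<R/2$, the term is at most $C\rho(y_j)^{-2}$ by (4.6). These terms add up to at most $C\int_\Omega\rho^{-4}$.
- The remaining terms add up to at most $CR^{-2}\|T\|^2$.

Thus

$$\int_{\mathcal R}|T|^4\le C\delta\|\psi\|^2+C_\delta\|B\|^2+CR^{-2}\|T\|^2.\tag{4.11}$$

By (2.3) and $d(u)\le d(\Phi)+|\psi|$,

$$\tfrac12\int_{\mathcal R}|D\Pi u|^2\le\tfrac12\|T\|^2+\kappa\|d(\Phi)\|^2+\tfrac12\|\psi\|^2+C\int_{\mathcal R}|T|^4.$$

This is where nondegeneracy is essential: the potential energy pays for the projection. Fix $\delta$ so small that the term in (4.11) containing $\psi$ contributes at most $\frac12\|\psi\|^2$. Then (4.5) gives

$$\tfrac12\int_{\mathcal R}|D\Pi u|^2\le S+C_\delta\|B\|^2+CR^{-2}\|T\|^2.\tag{4.12}$$

If $\|B\|^2\le c\delta$, every square is regular. Then $\Pi u$ is an $M$-valued configuration with flux $\alpha$, and (3.2) follows as $R\to\infty$. If $\|B\|^2>c\delta$, then (3.2) holds trivially with $C_\alpha=\sigma(\alpha)/c\delta$. This proves the first assertion of the Proposition.

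For the uniform assertion, let $M$ be simply connected. Then $\delta$, $K$ and $c$ do not depend on $\alpha$, and it remains only to fill in the irregular squares.

On an edge of a regular square, $\int|D\Pi u|^2\le C$, by the second part of (4.7) and the trace theorem applied to $|T|$. Assign arbitrary points of $M$ to the vertices that have no value yet. On each remaining edge, pass to a gauge in which $A$ vanishes along the edge, and join the end values by a shortest path in $M$.

Each irregular square $Q$ now has a boundary loop $\gamma$ in $M$ with $\oint|D_s\gamma|^2\le C$. In the radial gauge about its center, (2.4) gives $\oint|\gamma'|^2\le C(1+\int_Q|B|^2)$. Extend $\gamma$ linearly to zero at the center and apply the extension theorem. By (2.4) again, the resulting $M$-valued filling has covariant energy at most $C(1+\int_Q|B|^2)$.

These contributions total at most $C_\delta\|B\|^2$, and they do not affect the flux. Adding them to (4.12) and letting $R\to\infty$ proves (3.2) with a constant independent of $\alpha$. ∎

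## 5. Stable Vortices

I now prove Theorem 2. The coupling is fixed, constants may depend on it, and $V$ may be degenerate. Let $X_j=(\Phi_j,A_j)$ have flux $\alpha$ and $E(X_j)\to m(\alpha)<\sigma(\alpha)$.

### 5.1 The energy does not disperse

Suppose that, along a subsequence, the scalar energy in unit discs tends to zero uniformly. Project $\Phi_j$ onto the ball $|\Phi|\le L$. By (2.2), the projected field has $d^4\le CV(\Phi_j)$.

For any fixed $\delta$ and $r=\delta^{-1/2}$, the hypothesis of Lemma 3 then holds at every point once $j$ is large. Since $\|B_j\|$ is bounded, (4.8) gives $\sup d(u_j)\to0$. Now (2.3) and (4.5), applied to $\Pi u_j$, give $\sigma(\alpha)\le m(\alpha)$, a contradiction.

After translations, we may therefore assume that the unit disc about the origin contains a fixed positive amount of scalar energy.

### 5.2 The limit

By Uhlenbeck's compactness theorem [17], connections with an $L^2$ bound on the curvature have a subsequence that, after gauge transformations, converges weakly in $H^1_{\rm loc}$. By (2.2) and Kato's inequality, the $\Phi_j$ are then bounded in $H^1_{\rm loc}$ as well. So we may write $X_j=X+Y_j$, where $Y_j\to0$ weakly in $H^1_{\rm loc}$ and strongly in $L^p_{\rm loc}$ for every finite $p$. Lower semicontinuity gives $E(X)\le m(\alpha)$.

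The next step follows an idea of Brezis and Lieb [18]. Let $Z$ be a compactly supported $H^1$ variation, and let $0\le\omega\le1$ be a cutoff. The field $X+Z+(1-\omega)Y_j$ agrees with $X_j$ outside a compact set, so its energy is at least $m(\alpha)$. In the difference of the two energies, all terms that involve $Y_j$ tend to zero, except those quadratic in its derivatives. Hence

$$E(X+Z)-E(X)\ge\int\big(1-(1-\omega)^2\big)\,q(Y_j)-o(1),\tag{5.1}$$

where $q(\delta\Phi,\delta A)=\frac12|\nabla\delta\Phi|^2+|{\rm curl}\,\delta A|^2/2e^2$.

Taking $Z=0$ shows that no energy is lost locally, so $E(X)>0$. Taking general $Z$ shows that no compactly supported variation lowers the energy of $X$.

In particular, $X$ solves the field equations, and it is smooth in a suitable gauge by elliptic regularity. In Coulomb gauges on distant unit discs, $A$ and $\Phi$ are bounded in $H^1$, so the Higgs equation bounds $\Phi$ in $W^{2,3/2}$. Thus $d(\Phi)$ is uniformly continuous, and it tends to zero because $\int V<\infty$. So $X$ is a configuration. Call its flux $\beta$.

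### 5.3 The limit is the ground state of its sector

Call $(\gamma,a)$ a *vacuum profile* if $\gamma$ is a smooth orbit loop and $(\partial_\theta+a)\gamma=0$. Working in the radial gauge, I use three kinds of annulus of small energy.

(A) On a good circle, interpolate linearly between $\Phi$ and $\Pi\Phi$ in a layer of unit width, with $A_\theta$ held fixed. By (2.2) and the Schwarz inequality, this costs at most $C\oint(|D_s\Phi|^2+d^2)\,ds\le C(b/R+\sqrt b)$.

(B) The data $(\Pi\Phi,A_\theta)$ on a good circle are close to a vacuum profile. To see this, let $k(\theta)$ be parallel transport around the circle, and let $\Phi_0=\Pi\Phi|_{\theta=0}$. Then $|\Pi\Phi-k(\theta)\Phi_0|\le C\sqrt b$. Since all gauge orbits are congruent, there is a generator $Y$ with $|Y|\le C\sqrt b$ and $k(2\pi)\exp(Y)\Phi_0=\Phi_0$.

Replace $k(\theta)$ by $k(\theta)\exp(\tau(\theta)Y)$, where $\tau$ is a smooth step from 0 to 1. Its action on $\Phi_0$ and its connection define a vacuum profile in the same sector, within $C\sqrt b$ of the data. Interpolate linearly across any annulus $r_1<r<2r_1$ with $r_1\ge1$, and apply $\Pi$ to the Higgs field. This costs at most $Cb$.

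(C) Two vacuum profiles in one sector are joined by a smooth path of vacuum profiles. Traversing the path uniformly in $\log r$, over a range $\ell$, costs $O(1/\ell)$.

Now let $X'$ be any configuration with flux $\beta$. Choose a good circle for $X'$, and a good circle of radius $R_1$ for $X$. Build a new field from the inside out. Use $X'$ inside its good circle, then (A) and (B) to reach a vacuum profile, then (C) to reach the profile of $X$ at $R_1$. Next use (B) in reverse. This ends, at some radius $R_0\ge R_1$, with the data $(\Pi\Phi,A_\theta)$ that $X$ has at $R_1$.

Choose a good circle of $X$ with radius $R_2\gg R_0$. Transplant $(\Pi\Phi,A)$ from $R_1<r<R_2$ to $R_0<r<R_2-1$, by a map that is affine in $\log r$. The slope of this map tends to 1 as $R_2\to\infty$, and no circle shrinks by more than a factor 2. There is no potential energy. So this piece costs at most $C$ times the energy of $X$ outside $R_1$, with $C$ independent of $R_0$. Finish with (A) in reverse, and use $X$ outside $R_2$.

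The new field agrees with $X$ outside a disc, and its energy exceeds $E(X')$ by as little as we like. By Section 5.2, $E(X)\le E(X')$, so $E(X)=m(\beta)$. Since $E(X)>0$, the sector $\beta$ is nontrivial. ∎

## 6. Examples

The definition $e_c=\sup\{e:m=\sigma\}$ makes sense for degenerate potentials too, with $e_c=0$ if the set is empty. The derivation of (3.1) is valid whenever $e_c>0$.

Suppose that a smooth skyrmion $(\Phi,A)$ attains $\sigma$. Insert $\Phi+s\nu$ into (3.1), where $\nu$ is smooth and compactly supported, and let $s\to0$ with either sign. The result is

$$e_c\,\big|\langle D\Phi,D\nu\rangle\big|\le\|B\|\Big(\int V''(\nu,\nu)\Big)^{1/2}.\tag{6.1}$$

In particular, $e_c=0$ if the skyrmion acts as a source for a massless scalar that is not a Goldstone boson.

### 6.1 The original model

Let $\phi$ be a complex doublet of unit charge under a gauged $U(1)$, with $D=\nabla-iA$ and $V=\frac\lambda8(|\phi|^2-v^2)^2$. Here $M=S^3$, and $N$ is a sphere of area $\pi v^2$. The sector with flux $n$ has $\sigma=\pi v^2|n|$. The unit skyrmion is

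$$\phi=\frac{v\,(z,1)}{\sqrt{1+|z|^2}},\qquad B=\frac2{(1+|z|^2)^2},\qquad|D\phi|^2=v^2B.\tag{6.2}$$

Take $\nu=\zeta\phi$, and let $\zeta$ approach $B$. Then (6.1) gives $e_c\le\sqrt\lambda$, and Bogomol'nyi's bound [19] gives the reverse inequality. So (6.1) reproduces the known threshold [1,2], at which the Higgs and vector masses are equal.

### 6.2 A vortex that is stable at every coupling

Add a real neutral singlet $\chi$, and take

$$V=\lambda\,(|\phi|^2-v^2-\mu\chi)^2+\lambda'\chi^4,\qquad\lambda,\lambda',\mu>0.\tag{6.3}$$

This quartic potential satisfies (2.2). Its vacuum manifold is $\{|\phi|=v,\ \chi=0\}$. The symmetries, the pattern of breaking, and the skyrmions are those of Section 6.1, and every sector satisfies Preskill's condition. Nevertheless:

**Theorem 3.** *The model (6.3) has a stable vortex for every $e>0$. For all sufficiently small $e$, it has one with unit flux.*

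*Proof.* Use the skyrmion (6.2), with $\nu=\zeta\,(\phi,\ 2v^2/\mu)$ for a bump function $\zeta\ge0$. Then $V''(\nu,\nu)=0$, while $\langle D\Phi,D\nu\rangle=\int\zeta|D\phi|^2>0$. By (6.1), $e_c=0$ in the unit sector. Hence $m(1)<\pi v^2$ at every coupling, and Theorem 2 gives a stable vortex with energy below $\pi v^2$.

To identify its flux, let $\hat\phi$ be the projection of $\phi$ onto the ball $|\phi|^2\le\frac34v^2$. Inside that ball, $V$ has a positive lower bound for all $\chi$. So $V\ge\hat\lambda\,(|\hat\phi|^2-\frac34v^2)^2$ for some $\hat\lambda>0$, and also $|D\hat\phi|\le|D\phi|$.

Theorem 1(c), applied to the model of Section 6.1 with these parameters, gives $m(n)\ge\frac34\pi v^2|n|$ for all $n$ when $e$ is small. This exceeds $\pi v^2$ if $|n|\ge2$. So the flux is $\pm1$, and charge conjugation exchanges the two signs. ∎

Adding $\frac12m_\chi^2\chi^2$ to (6.3) makes $V$ nondegenerate. Theorem 1 and (6.1) then give

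$$0<e_c\le2m_\chi/\mu$$

in the unit sector. The critical coupling is thus controlled by the light singlet, however large $\lambda$ may be.

### 6.3 A metastable vortex

Theorem 1 concerns absolute stability. It cannot be strengthened to say that vortices acquire negative modes at weak coupling. Let $\Sigma$ be a neutral real triplet of the global $SU(2)$, let $\tau$ denote the Pauli matrices, and take

$$V=\tfrac\lambda4(|\phi|^2-v^2)^2+\tfrac{\lambda'}4(|\Sigma|^2-w^2)^2+\tfrac g2\,\big|(\Sigma\cdot\tau-w)\phi\big|^2,\tag{6.4}$$

with all parameters positive. This potential is nondegenerate, and $M\cong S^3$.

Shifman and Yung [20] used this potential with $SU(2)$ gauged, and classical stability in that theory is studied numerically in [21]. The threshold $w=v/2$ found below is suggested by the leading-logarithm estimate in Eq. (5.4) of [20].

The Nielsen–Olesen vortex is an exact solution, with $\phi=(f(r)e^{i\theta},0)$, $A=a(r)d\theta$ and $\Sigma=(0,0,w)$. Its profiles increase from 0 to $v$ and from 0 to 1, and it has no negative modes within the abelian Higgs model [22].

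**Theorem 4.** *If $w>v/2$, then for every $e_0$ there is a $g_0$ such that this vortex has no negative modes for $g\ge g_0$ and $0<e\le e_0$. If $w<v/2$, it has a negative mode for all sufficiently small $e$, whatever the value of $g$.*

*Proof.* The fluctuations of $\phi_1$, $A$ and $\Sigma_3$ decouple from the others. They contribute the abelian Higgs Hessian plus nonnegative terms. For the rest, put

$$\delta\phi_2=U(r)e^{i(k+1)\theta},\qquad\delta\Sigma_1+i\,\delta\Sigma_2=2wH(r)e^{ik\theta}.$$

Different $k$ decouple. With the measure $r\,dr$ understood, the second variation is proportional to

$$Q_k=\int\Big[|U'|^2+\Big(\frac{(k+1-a)^2}{r^2}-W\Big)|U|^2+4w^2\Big(|H'|^2+\frac{k^2|H|^2}{r^2}\Big)+4gw^2|U-fH|^2\Big],$$

where $W=\lambda(v^2-f^2)$. If $U$ vanishes at the origin, the equation for $f$ gives

$$\int\Big[|U'|^2+\Big(\frac{(1-a)^2}{r^2}-W\Big)|U|^2\Big]=\int f^2\,|(U/f)'|^2\ge0.\tag{6.5}$$

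For $k\ne-1$ we have $|k+1-a|\ge1-a$, so $Q_k\ge0$. Only $k=-1$ remains.

We need bounds on the profiles that are uniform in $e$. The function $p=1-a$ obeys $p''-p'/r=e^2f^2p\le e^2v^2p$. The maximum principle gives

$$1-a\ge evr\,K_1(evr),\tag{6.6}$$

where $K_1$ is the modified Bessel function. So there is an $r_1$, the same for all $e\le e_0$, such that $a\le\frac12$ on $(0,r_1)$ and $r_1^2\le3/(16\lambda v^2)$. On that interval, $-f''-f'/r+f/4r^2\le\lambda v^3$. The function $v(r/r_1)^{1/4}$ is a supersolution, so

$$f\le v\,(r/r_1)^{1/4}.\tag{6.7}$$

Let $w>v/2$. Choose cutoffs with $\omega_1^2+\omega_2^2=1$, where $\omega_1=1$ for $r<r_0$ and $\omega_1=0$ for $r>2r_0$, with $2r_0<r_1$. Split $U$ into $\omega_1U$ and $\omega_2U$. Apply (6.5) to $\omega_2U$, and use $a^2-(1-a)^2\ge-1$. The terms of $Q_{-1}$ that involve only $U$ are then at least

$$-\frac C{r_0^2}\int_{r<2r_0}|U|^2-\int_{r>r_0}\frac{|U|^2}{r^2}.$$

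Write $U=fH+(U-fH)$. For any $0<\epsilon<1$, the last expression is at least

$$-\big[(1+\epsilon)v^2+Cf(2r_0)^2\big]\int\frac{|H|^2}{r^2}-\frac{C}{\epsilon r_0^2}\int|U-fH|^2.$$

By (6.7), we can choose $\epsilon$ and $r_0$, independently of $e$, so that the bracket is at most $4w^2$. For large $g$ both terms are then absorbed, and $Q_{-1}\ge0$.

Now let $w<v/2$. Take $U=fH$, with $H$ supported away from the origin, and set $t=\log r$. By (6.5),

$$Q_{-1}=\int\Big[(f^2+4w^2)\,|\partial_tH|^2+\big(4w^2+(2a-1)f^2\big)|H|^2\Big]dt.$$

Testing (6.5) with a function supported in $(r/2,r)$, and using the monotonicity of $f$, gives $W(r)\le C/r^2$ uniformly in $e$. Together with (6.6), this shows that the coefficient of $|H|^2$ is below $-\frac12(v^2-4w^2)$ on an interval $r_2<r<c'/e$, where $r_2$ and $c'$ do not depend on $e$. The length of this interval in $t$ diverges as $e\to0$, so a slowly varying $H$ makes $Q_{-1}$ negative. ∎

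For $w>v/2$, large $g$, and $e<\min(e_0,e_c)$, this vortex therefore has no negative modes, although by Theorem 1 it is heavier than the skyrmion.

## 7. Concluding Remarks

### 7.1 What topology decides

The kernel condition (1.1) determines whether the skyrmion mass is finite. For a nondegenerate potential, it then also fixes the ground-state energy exactly over a whole interval of couplings, with no dependence on the remaining parameters of the potential. It does not determine whether there are metastable vortices, and it does not exclude absolutely stable vortices when there are additional massless scalars. The models of Section 6 share one pattern of symmetry breaking and show three different behaviors at weak coupling.

### 7.2 Limitations

The results are classical. In particular, the vanishing singlet mass in (6.3) is a tuning that no symmetry protects. The lower bound on $e_c$ is not numerically explicit, and I have shown it to be uniform in the flux only for simply connected $M$. I have not determined whether a minimizer exists at $e=e_c$ in general, or when (6.1) is saturated. Theorem 4 is a statement about linear stability only.
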